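# Second fundamental forms, focal radius and souls under intermediate Ricci curvature bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guijarro and Wilhelm bounded the second fundamental form of a submanifold in terms of its focal radius and a lower sectional curvature bound. We prove an estimate that contains theirs and also exploits a better intermediate Ricci bound. Its correction term is a cube root. The exponent is optimal, and so is the constant in odd dimensions. We also extend their soul-type theorem to submanifolds that may have focal points, by proving Perelman's rigidity theorem under $\mathrm{Ric}_k\ge0$.

## 1. Known and new results

Throughout, $M^n$ is a complete connected Riemannian manifold and $N$ is a submanifold with $1\le\dim N<n$. The condition $\mathrm{Ric}_k\ge k\kappa$ means that $\sum_{i=1}^k\sec(v,e_i)\ge k\kappa$ for all orthonormal $v,e_1,\dots,e_k$. It implies $\mathrm{Ric}_m\ge m\kappa$ for $m\ge k$.

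For a unit normal $v$, put $\gamma_v(t)=\exp(tv)$ and $S_ve=(\nabla_ev)^\top$. Let $|\mathrm{II}|$ be the maximum of $|\mathrm{II}(e,e)|$ over unit vectors $e$ at a point. For $\kappa=1,0,-1$, let $\mathrm{sn}_\kappa(t)=\sin t,\ t,\ \sinh t$, and let $\mathrm{ct}_\kappa=\mathrm{sn}_\kappa'/\mathrm{sn}_\kappa$.

### Previous results

Let $r$ be the focal radius of $N$. Guijarro and Wilhelm [GW2, Theorems A, 3.1 and D] proved the following.

* **(I)** If $\sec\ge\kappa$, then $|\mathrm{II}|\le \mathrm{ct}_\kappa(r)$.
* **(II)** If $\mathrm{Ric}_k\ge k\kappa$, then $|\mathrm{tr}_WS_v|\le k\,\mathrm{ct}_\kappa(r)$ for every $k$-plane $W\subset TN$.
* **(III)** Suppose that $\mathrm{Ric}_k\ge0$, $N$ is closed, $\dim N\ge k$ and $r=\infty$. Then $N$ is totally geodesic and its normal bundle $\nu N$ covers $M$. The projection $\nu N\to N$ is a Riemannian submersion for the pulled-back metric, and parallel normal fields along geodesics generate flat totally geodesic strips.

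For hypersurfaces, (III) is due to Eschenburg and O'Sullivan [EO]. Chow and Wan [CW] recently derived (II) for hypersurfaces from the index form and used it to prove sharp focal radius bounds. The recent comparison theorems in [PY, KLR] likewise involve the mean curvature when only $\mathrm{Ric}_k$ is bounded.

If $\dim N>k$, then (II) gives $|\mathrm{II}|\le(2k-1)\mathrm{ct}_\kappa(r)$ by linear algebra. If $\dim N=k$, as for a hypersurface under a Ricci bound, (II) controls only the mean curvature. In that case the best pointwise bound on $\mathrm{II}$ that I know of is (I). For $\mathrm{Ric}_k\ge0$ and $\sec\ge-\Lambda$, it equals $\sqrt\Lambda\coth(\sqrt\Lambda\,r)$, which does not tend to zero as $r\to\infty$.

### New results

**Theorem 1.** *Let $\kappa\in\{-1,0,1\}$ and $\Lambda\ge0$. Suppose that $\mathrm{Ric}_k\ge k\kappa$ and $\sec\ge\kappa-\Lambda$. Then every submanifold $N$ with $\dim N\ge k$ and focal radius $r>0$ satisfies*
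$$|\mathrm{II}|\ \le\ \mathrm{ct}_\kappa(r)+\left(\frac{6(k-1)^2}{k}\,\Lambda\,\mathrm{ct}_\kappa(r)\right)^{1/3}.$$

As in (I), $N$ need not be complete. Taking $k=1$ or $\Lambda=0$ recovers the bound (I) exactly. For $\kappa=0$ and $\Lambda>0$, the ratio of the new bound to $\sqrt\Lambda\coth(\sqrt\Lambda\,r)$ is $O((\Lambda r^2)^{-1/6})$ as $\Lambda r^2\to\infty$. In this regime the theorem is sharp.

**Theorem 2.** *For every $k\ge2$ there are metrics on $S^{k+1}$ with $\mathrm{Ric}\ge0$ and $\sec\ge-1$, containing closed hypersurfaces $N_i$ with focal radii $r_i\to\infty$, such that $\liminf r_i\max|\mathrm{II}_{N_i}|^3>0$. For odd $k$ they can be chosen so that*
$$r_i\max|\mathrm{II}_{N_i}|^3\longrightarrow \frac{6(k-1)^2}{k}.$$

The next two theorems extend (III) and make no assumption on the focal radius. The *$m$-dilation* of a smooth map $P$ is $\sup\|\wedge^m dP\|$.

**Theorem 3.** *Let $\mathrm{Ric}_k\ge0$, and let $N$ be a closed connected embedded submanifold of dimension $m\ge k$. Let $P:M\to N$ be a retraction that is either smooth with $m$-dilation at most $1$, or $1$-Lipschitz. Then:*

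1. *$N$ is totally geodesic.*
2. *For every parallel unit normal field $V$ along a unit speed geodesic of $N$, the map $(s,t)\mapsto\exp(tV(s))$ is a totally geodesic isometric immersion of the Euclidean plane.*
3. *Every plane containing a vector $\gamma_v'(t)$, with $v\in\nu N$ a unit vector, has nonnegative curvature.*
4. *$P(\gamma_v(t))=\gamma_v(0)$, and $P$ is a Riemannian submersion (of class $C^{1,1}$ in the Lipschitz case).*

**Theorem 4.** *Let $\mathrm{Ric}_k\ge0$, and let $N$ be a closed connected embedded minimal submanifold of dimension $m\ge k$. Suppose that, at one point $p\in N$, every normal vector is a nonnegative linear combination of initial vectors of rays from $p$. Then:*

1. *The Busemann function of $p$ is convex and proper, with minimum set $N$. In particular, $N$ is totally convex.*
2. *$M$ is diffeomorphic to $\nu N$.*
3. *There is a $1$-Lipschitz retraction $M\to N$, so all conclusions of Theorem 3 hold.*

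In the setting of (III), $N$ is minimal by (II), and in the cover $\nu N$ every normal geodesic at every point is a ray. Theorem 4 can be applied with as few as $n-m+1$ rays from one point.

For $k=1$, the model for Theorems 3 and 4 is the soul theory of Cheeger–Gromoll [CG], Sharafutdinov [S] and Perelman [P]. In particular, Perelman proved the Lipschitz case of Theorem 3 for souls in nonnegative sectional curvature. In codimension one they are splitting statements of a classical kind; compare [K]. The main new range is $2\le k\le m\le n-2$. Unlike the Soul Theorem, Theorem 4 does not assert that such an $N$ exists.

**Examples.** Let $N^m$, $m\ge4$, be closed, with $\mathrm{Ric}_{m-2}\ge0$ and some negative sectional curvature. Let $\Sigma$ be a nonnegatively curved plane with a rotation of order three about a point $o$ that has conjugate points. A suitably rounded boundary of a half-infinite triangular prism will do. Then $N\times\Sigma$ has $\mathrm{Ric}_m\ge0$, and Theorem 4 applies to $N\times\{o\}$. Neither (III) nor the Soul Theorem applies.

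A closed geodesic in the flat end of a capped cylinder shows that "nonnegative linear combination" cannot be weakened to "linear combination". The Riemannian Schwarzschild metric on $S^2\times\mathbb R^2$, with $k=3$ and $m=2$, shows that $m\ge k$ is needed.

## 2. Proof of Theorem 1

Write $R=R(\cdot,\gamma')\gamma'$ for the Jacobi operator along a geodesic $\gamma$. By taking limits we may assume that $r<\infty$ and $\Lambda>0$. If $\kappa=1$, then $r\le\pi/2$ by [GW1]. Put $c=\mathrm{ct}_\kappa(r)\ge0$.

Fix a unit normal $v$ and orthonormal $e_1,\dots,e_k\in TN$ at its foot point. Let $E_i$ be their parallel extensions along $\gamma_v$. Set
$$a_i=c+\langle S_ve_i,e_i\rangle,\qquad K_i=\langle RE_i,E_i\rangle-\kappa .$$
Then $K_i\ge-\Lambda$ and $\sum K_i\ge0$.

There are no focal points on $(0,r)$, so the index form
$$\langle S_vY(0),Y(0)\rangle+\int_0^r\big(|Y'|^2-\langle RY,Y\rangle\big)dt$$
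is nonnegative on fields $Y\perp\gamma_v'$ with $Y(0)\in TN$ and $Y(r)=0$.

Let $f(t)=\mathrm{sn}_\kappa(r-t)/\mathrm{sn}_\kappa(r)$, so that $0\le f\le1$ on $[0,r]$. For any $C^1$ function $g$,
$$((fg)')^2-\kappa f^2g^2=f^2g'^2+(ff'g^2)'.$$
Summing the index forms of the fields $fg_iE_i$ therefore gives
$$0\le\sum_i a_ig_i(0)^2+\int_0^rf^2\sum_i\big(g_i'^2-K_ig_i^2\big)\,dt. \tag{1}$$
The choice $g_i\equiv1$ gives $Q:=\sum a_i\ge0$, which is the proof of (II) in [CW]. We use unequal weights.

**Lemma 5.** *Suppose that $j$ of the numbers $a_i$ have sum $-x<0$, where $1\le j\le k-1$. Then*
$$kx^3\le3j^2(k-j)\Lambda Q.$$

*Proof.* Put
$$\ell=\frac{x}{j\Lambda},\qquad w(t)=\frac{k\Lambda}{k-j}\,\big(\max\{\ell-t,0\}\big)^2 .$$
For a parameter $\phi$, let
$$g=\sqrt{1+w(0)}-(k-j)\phi,\qquad h=1+j\phi .$$
Let $\phi$ increase from $0$ until $g=h$. On this interval $g\ge h\ge1$. The function $g^2-h^2$ decreases from $w(0)$ to $0$, with derivative $-2((k-j)g+jh)\le-2k$. Hence the equation $g^2-h^2=w(t)$ defines a $C^1$ function $\phi(t)$ with $\phi(0)=0$ and $|\phi'|\le|w'|/(2k)$.

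In (1), take $g_i=g$ for the $j$ chosen indices and $g_i=h$ for the others. Then
$$\sum a_ig_i(0)^2=Q-xw(0),$$
$$\sum g_i'^2=jk(k-j)\phi'^2\le\frac{j(k-j)}{4k}w'^2=j\Lambda w,$$
$$-\sum K_ig_i^2=-h^2\sum K_i-w\sum_{\text{chosen}}K_i\le j\Lambda w .$$
Since $f\le1$ and $\int_0^\infty w=\ell w(0)/3$, we obtain $0\le Q-xw(0)+\frac23xw(0)$. Thus $xw(0)\le3Q$, which is the claim. ∎

Now suppose that $\langle S_ve_1,e_1\rangle=c+x$ with $x>0$. Let $a_i^\pm$ and $Q^\pm$ be the quantities belonging to $\pm v$. Then
$$Q^\pm\ge0,\qquad Q^++Q^-=2kc,\qquad a_1^-=-x,\qquad a_1^+=2c+x.$$
This is impossible if $k=1$, so let $k\ge2$.

* If $Q^-\le2(k-1)c$, apply Lemma 5 to $-v$ with $j=1$.
* Otherwise $Q^+<2c$, and $\sum_{i\ge2}a_i^+=Q^+-2c-x<-x$. Apply Lemma 5 to $v$ with $j=k-1$.

Both cases give $kx^3\le6(k-1)^2\Lambda c$. Since $v$ and $e_1$ were arbitrary, Theorem 1 follows. ∎

## 3. Proof of Theorem 2

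Put $\mu=k-1$, and let $g_0$ be the unit round metric on $S^k$. For odd $k$, let $H$ be a unit Hopf field and set
$$B=\frac k\mu H\otimes H^\flat-\frac1\mu I .$$
For even $k$, use a local unit field $H$, and multiply this tensor by a cutoff with values in $[0,1]$ that equals $1$ somewhere. In both cases $\mathrm{tr}\,B=0$ and $\mathrm{tr}\,B^2\le k/\mu$. The eigenvalues of $B$ lie in $[-1/\mu,1]$, and the value $1$ is attained.

**The metric.** Fix a small $\theta>0$. Mollifying the function $\max\{0,\min\{1+t,1-\mu t\}\}$ gives $\eta\in C_c^\infty(-2,2)$ with
$$\eta(0)\ge1-\theta,\qquad-\mu\le\eta'\le1,\qquad\int\eta^2\le\frac k{3\mu}.$$
Choose $\zeta\in C_c^\infty(1,2)$ with $\int\zeta=\int\eta$. For small $\delta>0$, put
$$\psi(t)=\delta\eta(t/\delta)-\delta^2\zeta(t),\qquad\varphi(t)=\int_{-\infty}^t\psi .$$
Then $\varphi$ is supported in $(-1,2)$, $\varphi=O(\delta^2)$, and $\int\psi^2=\delta^3\int\eta^2+O(\delta^4)$.

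Let $A\ge1/\mu$ be a constant, chosen below. Define $a:\mathbb R\to\mathbb R$ by
$$a''=-(1+\theta)A\psi^2,\qquad a(0)=1,\qquad a'(-1)=-a'(2)=s:=\tfrac12(1+\theta)A\int\psi^2 .$$
On $[-1,2]$ we have $a=1+O(\delta^3)$, so $-a''/a\ge A\psi^2$ for small $\delta$. Outside this interval $a$ is affine, with zeros at $\pm(1+o(1))/s$. Between these zeros consider, for small $\varepsilon>0$,
$$g=dt^2+\varepsilon^2a(t)^2\,g_0\big(e^{2\varphi(t)B}\,\cdot\,,\cdot\big).$$

Outside $[-1,2]$ this consists of two round cones with $\sec\ge0$. Round off each tip by a concave change of the warping function within distance $1$ of the tip. This preserves $\sec\ge0$ there and gives a smooth metric on $S^{k+1}$.

**Curvature on $[-1,2]$.** The levels of $t$ have shape operator $S=(a'/a)I+\psi B$. By the Riccati equation, the Jacobi operator of $\partial_t$ is
$$R=-\psi'B-\frac{a''}aI-2\frac{a'}a\psi B-\psi^2B^2 .$$
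The bounds on $\eta'$ and $B$ give
$$R\ge-1-O(\delta^2),\qquad\mathrm{Ric}(\partial_t,\partial_t)\ge k(A-1/\mu)\psi^2 .$$

After scaling by $\varepsilon^{-2}$, the level metrics converge smoothly to $g_0$ as $\delta\to0$. So for small $\delta$ and $\varepsilon$, the Gauss equation shows that planes tangent to a level have curvature at least $1/(2\varepsilon^2)$.

By the Codazzi equation, the curvature components with exactly one entry $\partial_t$, in an orthonormal frame, are bounded by $C|\psi|/\varepsilon$. The same bound holds for $\mathrm{Ric}(\partial_t,X)$, where $X\perp\partial_t$ is a unit vector. Here $C$ depends only on $B$ and $k$.

Every plane has an orthonormal basis $X,\ \cos\vartheta\,Y+\sin\vartheta\,\partial_t$, with $X,Y$ orthonormal and tangent to a level. Its curvature is at least
$$\frac{\cos^2\vartheta}{2\varepsilon^2}-\frac{2C|\psi\cos\vartheta|}{\varepsilon}-1-O(\delta^2)\ \ge\ -1-O(\delta^2).$$

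Also $\mathrm{Ric}(X,X)\ge1/(4\varepsilon^2)$ for unit $X\perp\partial_t$. Hence $\mathrm{Ric}\ge0$ provided $k(A-1/\mu)\ge4C^2$. For even $k$, fix such an $A$.

For odd $k$ the levels are Berger spheres, on which $H$ is a Killing field of constant length. Therefore $\mathrm{div}\,B=0$, and
$$\mathrm{Ric}(\partial_t,X)=(\mathrm{div}\,S-d\,\mathrm{tr}\,S)(X)=0.$$
In this case $A=1/\mu$ already gives $\mathrm{Ric}\ge0$, and we take this value.

**Conclusion.** The hypersurface $\{t=0\}$ has focal radius $r=(1+o(1))/s$, and $\max|\mathrm{II}|\ge(1-\theta)\delta-O(\delta^3)$. Thus
$$\liminf_{\delta\to0}\ r\max|\mathrm{II}|^3\ \ge\ \frac{(1-\theta)^3}{1+\theta}\cdot\frac{6\mu}{Ak}.$$
Rescaling by a factor $1+O(\delta^2)$ achieves $\sec\ge-1$. This proves the first assertion. For odd $k$, let $\theta\to0$ along a diagonal sequence. Theorem 1 supplies the matching upper bound. ∎

## 4. Retractions that do not increase volume

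From now on $N$ is closed, connected and embedded, of dimension $m$ and codimension $q$, and $\mathrm{Ric}_m\ge0$. Let $d_N$ be the distance from $N$, and put $T_L=\{d_N\le L\}$. Give the unit normal bundle $\nu^1$ its connection metric, and put $F(t,v)=\gamma_v(t)$.

The differential of $F$ sends the horizontal lift of $e\in TN$ to the Jacobi field $J_e$ with $J_e(0)=e$ and $J_e'(0)=S_ve$. It sends a vertical vector to a Jacobi field $K$ with $K(0)=0$ and $K'(0)\in\nu N\cap v^\perp$. All these fields are orthogonal to $\gamma_v'$, and their mutual Wronskians vanish. In particular,
$$\langle J_e,K\rangle(0)=0,\qquad\langle J_e,K\rangle'=2\langle J_e',K\rangle. \tag{2}$$

Call $N$ **rigid up to** $L>0$ if every $J_e$ is parallel on $[0,L]$, for every $v\in\nu^1$.

**Lemma 6.** *If $N$ is rigid up to $L$, then conclusions 1–3 of Theorem 3 hold for $|t|\le L$.*

*Proof.* Replacing $v$ by $-v$, it suffices to consider $t\ge0$. First, $S_ve=J_e'(0)=0$, so $N$ is totally geodesic.

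Next, $R$ vanishes on the $m$-plane spanned by the $J_e$. Any $m$ eigenvalues of $R$ on $(\gamma_v')^\perp$ have nonnegative sum, so $R\ge0$.

For $\Phi(s,t)=\exp(tV(s))$, the fields $\partial_s\Phi$ and $\partial_t\Phi$ are orthonormal and parallel in $t$. It remains to show that $\nabla_s\partial_s\Phi=0$. Consider the set of regular points of $F$ in $(0,L)\times\nu^1$. By (2), the projection from this set to $N$ is a Riemannian submersion for $F^*g$, whose horizontal spaces are those of the normal connection. Horizontal lifts of geodesics are geodesics, so the identity holds on this set. The set is dense, because focal points are isolated along each $\gamma_v$. The identity follows by continuity. ∎

The next proposition follows Perelman's scheme of extending the strips a little at a time [P]. His comparison of lengths is unavailable under a $\mathrm{Ric}_m$ bound. We replace it by a calibration argument integrated over $\nu^1$.

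**Proposition 7.** *Suppose that for each $\varepsilon>0$ there is a smooth map $P$ from a neighbourhood of $T_L$ to $N$, with $m$-dilation at most $1+\varepsilon$ on $T_L$, such that $P|_N$ is homotopic to the identity. Then $N$ is rigid up to $L$.*

*Suppose also that a sequence of such maps, with $\varepsilon\to0$, has uniformly bounded differentials and converges uniformly on $T_L$ to $P_\infty$. Then $P_\infty(\gamma_v(t))$ is independent of $t\in[0,L]$.*

*Proof.* Each $P$ maps every small normal graph $N'$ over $N$ onto $N$, by mod 2 degree. Hence $\mathrm{vol}\,N\le\mathrm{vol}\,N'$, and $N$ is minimal.

Let $a$ be the largest number in $(0,L]$ up to which $N$ is rigid, with $a=0$ if there is none. Suppose that $a<L$. We work on $[0,a+\tau]$ for a small $\tau>0$. The positive constants $c$ and $C$ below do not depend on $P$, $\varepsilon$, $\tau$ or $v$.

**Step 1: volume decreases.** Let $J_i=J_{e_i}$ for an orthonormal basis $e_i$. Put
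$$W=\mathrm{span}(J_i),\qquad\xi=|J_1\wedge\dots\wedge J_m|,\qquad\rho=\mathrm{tr}_WR\ge0 .$$
For small $\tau$, the Gram matrix $\mathcal G$ of the $J_i$ is uniformly close to the identity. Write $J_i'=UJ_i+AJ_i$, with $U:W\to W$ and $A:W\to W^\perp$. The map $U$ is symmetric because the Wronskians vanish.

At a given time, make a constant change of basis so that $\mathcal G=I$. Then $\mathcal G'=2U$ and $\mathrm{tr}\,\mathcal G''=2(|U|^2+|A|^2-\rho)$. Differentiating $\log\xi=\frac12\log\det\mathcal G$ twice gives the known identity (compare [KM])
$$(\log\xi)''=-\rho-|U|^2+|A|^2. \tag{3}$$
At $t=a$ we have $\xi=1$, $\xi'=0$ and $A=0$. When $a=0$, this uses minimality.

We show that the positive term in (3) is dominated by $\rho$ after integration. Let $e\in W$ and $z\perp W,\gamma_v'$ be unit vectors. Rotate $W$ by replacing $e$ with $\cos\vartheta\,e+\sin\vartheta\,z$. The curvature hypothesis gives, for all $\vartheta$,
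$$\rho\cos^2\vartheta+2\langle Re,z\rangle\sin\vartheta\cos\vartheta+\big(\rho+\langle Rz,z\rangle-\langle Re,e\rangle\big)\sin^2\vartheta\ge0 .$$
Taking the discriminant yields $\langle Re,z\rangle^2\le C\rho$.

Let $\Pi$ be the orthogonal projection onto $W^\perp$. Then $AJ_i=\Pi J_i'$ and $|\Pi'|\le C|A|$. Hence
$$|(\Pi J_i')'|=|\Pi'J_i'-\Pi RJ_i|\le C|A|+C\sqrt\rho .$$
Gronwall's inequality gives $|A(t)|\le C\int_a^t\sqrt\rho$, and so $\int_a^t|A|^2\le C\tau^2\int_a^t\rho$. For small $\tau$, integrating (3) now gives
$$-\xi'(t)\ge c\int_a^t\sum_i|J_i'|^2\qquad(a\le t\le a+\tau). \tag{4}$$
In particular, $\xi\le1$.

Let $K_\alpha$ be the images under $dF$ of an orthonormal vertical basis, and put $\chi=\sum_{i,\alpha}\langle J_i,K_\alpha\rangle^2$. By (2), $\chi=0$ on $[0,a]$. By (2), (4) and Cauchy–Schwarz, $\chi\le-C\tau\xi'$ on $[a,a+\tau]$. Thus
$$\int_0^t\chi\le C\tau\,(1-\xi(t))\qquad(0\le t\le a+\tau). \tag{5}$$

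**Step 2: a pointwise estimate.** We may assume that $TN$ and $\nu N$ are oriented. Otherwise pull $\nu^1$ back to a finite cover of $N$ that orients both. The map $P\circ F$ is homotopic to the bundle projection, so it lifts to a map into that cover which is homotopic to the new projection. The local estimates are unchanged.

The form $\Omega=P^*\mathrm{vol}_N/(1+\varepsilon)$ is decomposable and has norm at most $1$. For an oriented orthonormal basis $w_i$ of $W$, put
$$\mathsf e=1-\Omega(w_1,\dots,w_m)\ge0 .$$
For unit vectors $y,z\perp W$, we claim that
$$|\Omega(y,w_{i_2},\dots,w_{i_m})|\le C\sqrt{\mathsf e},\qquad|\Omega(y,z,w_{i_3},\dots,w_{i_m})|\le C\mathsf e. \tag{6}$$

This is trivial if $\mathsf e\ge\frac12$. Otherwise extend the $w_i$ to an orthonormal basis. The squares of the other coefficients of $\Omega$ sum to at most $1-(1-\mathsf e)^2\le2\mathsf e$, which gives the first bound. By the Plücker relations, $1-\mathsf e$ times a coefficient with two entries outside $W$ is a $2\times2$ determinant of coefficients with one entry outside $W$. This gives the second bound.

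Split $K_\alpha$ into its components in $W$ and $W^\perp$. Since $\gamma_v'\perp W$, (6) gives
$$|\Omega(\gamma_v',K_\alpha,J_{i_3},\dots,J_{i_m})|\le C(\sqrt{\mathsf e\chi}+\mathsf e)\le C(\mathsf e+\chi). \tag{7}$$

**Step 3: Stokes' theorem.** Let $\sigma$ be the $(q-1)$-form on $\nu^1$ that restricts to the volume form of each fibre and is annihilated by horizontal vectors. Parallel transport preserves fibre volume. So the only nonzero components of $d\sigma$ have two horizontal and $q-2$ vertical entries. In particular, $d\sigma=0$ if $m=1$ or $q=1$.

The form $\omega=F^*\Omega$ is closed, and $\omega\wedge d\sigma$ involves only the components of $\omega$ estimated in (7). Put $\mathcal V=\mathrm{vol}(\nu^1)$ and
$$I(t)=\int_{\{t\}\times\nu^1}\omega\wedge\sigma=\int_{\nu^1}\xi(1-\mathsf e),\qquad D(t)=\int_{\nu^1}(1-\xi),\qquad E(t)=\int_{\nu^1}\xi\,\mathsf e .$$
Both $D$ and $E$ are nonnegative. Since $P|_N$ has degree one, $I(0)=\mathcal V/(1+\varepsilon)$. Stokes' theorem, (7) and (5) give
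$$D(t)+E(t)=\mathcal V-I(t)\le\varepsilon\mathcal V+C\int_0^tE+C\tau D(t).$$
Fix $\tau$ with $C\tau\le\frac12$. Gronwall's inequality yields
$$\tfrac12D(t)+E(t)\le\varepsilon\mathcal V\exp(Ct). \tag{8}$$

The function $D$ does not depend on $P$. Letting $\varepsilon\to0$ gives $\xi\equiv1$ on $[0,a+\tau]$. By (4), $N$ is then rigid up to $a+\tau$, a contradiction. Hence $a=L$.

For the last assertion, Steps 2 and 3 now apply on all of $[0,L]$, with $\xi=1$ and $\chi=0$. So (8) holds there. If $|dP|$ is bounded, then
$$|dP(\gamma_v')|^2\le C'\mathsf e,$$
where $C'$ depends on the bound. This is trivial where $\mathsf e\ge\frac12$. Elsewhere, expand $dP(\gamma_v')$ in the basis $dP(w_i)$ by Cramer's rule and use the first bound in (6). By (8), $\partial_t(P\circ F)\to0$ in $L^2$ along the sequence. The uniform limit is therefore independent of $t$. ∎

**Proof of Theorem 3.** In the smooth case, apply Proposition 7 to $P$ itself.

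In the Lipschitz case, embed $N$ isometrically in a Euclidean space, smooth $P$ by Riemannian convolution [GrW], and project back to $N$. On each $T_L$ this gives smooth maps converging uniformly to $P$, with differentials of norm at most $1+o(1)$. Apply Proposition 7 to these maps.

In both cases $N$ is rigid up to every $L$, and $P(\gamma_v(t))=\gamma_v(0)$. Lemma 6 gives conclusions 1–3.

Every point of $M$ has the form $\gamma_v(t)$. In the smooth case $dP(J_e)=e$, so $dP|_W$ is an isometry. Since $\det(dP\,dP^*)\le1$, the differential vanishes on $W^\perp$. Thus $P$ is a Riemannian submersion.

In the Lipschitz case, the strips lift each geodesic starting at $P(y)$ to a curve of the same length starting at $y$. So $P$ maps balls onto balls of the same radius; that is, it is a submetry. A submetry between Riemannian manifolds is a $C^{1,1}$ Riemannian submersion [BG]. ∎

## 5. Proof of Theorem 4

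### 5.1. The Busemann function

The Busemann function of $p$ is
$$b(x)=\sup_\gamma\lim_{t\to\infty}\big(t-d(x,\gamma(t))\big),$$
where $\gamma$ ranges over the rays from $p$. It is $1$-Lipschitz, and $b(p)=0$.

Let $\Gamma(x)$ be the set of unit vectors $u\in T_xM$ such that $b(\gamma_u(t))=b(x)+t$ for all $t\ge0$. These geodesics are rays. Taking limits of asymptotic rays shows that $\Gamma(x)\neq\emptyset$. The union $\Gamma\subset TM$ is closed, and $\Gamma(p)$ contains the initial vector of every ray from $p$.

For $u\in\Gamma(x)$ and $T\ge1$, put
$$h_{u,T}=b(x)+T-d(\cdot,\gamma_u(T)).$$
Then $h_{u,1}\le h_{u,T}\le b$, with equality at $x$. Since $\gamma_u$ is a ray, $h_{u,T}$ is smooth near $x$. For fixed $T$ and for $x$ in a compact set, the size of this neighbourhood and the derivative bounds are uniform.

At $x$, the gradient of $h_{u,T}$ is $u$, and $u$ is a null vector of the Hessian. The second variation formula, applied to parallel fields multiplied by $1-t/T$, gives
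$$\mathrm{tr}_W\mathrm{Hess}\,h_{u,T}\ge-m/T\quad\text{for every $m$-plane }W\subset u^\perp. \tag{9}$$

To handle other planes we compose with a convex function, as in [W]. For $x$ in a compact set, $\mathrm{Hess}\,h_{u,T}\ge\mathrm{Hess}\,h_{u,1}\ge-C_0$ at $x$, for some $C_0>0$. Choose $\lambda\ge mC_0$. The form $\mathrm{Hess}\,h_{u,T}+\lambda\,dh_{u,T}^2$ has $u$ as an eigenvector with eigenvalue $\lambda$. So any $m$ of its eigenvalues sum to at least $-m/T$. Thus, at $x$,
$$\mathrm{tr}_W\mathrm{Hess}\,e^{\lambda h_{u,T}}\ge-C/T\quad\text{for every $m$-plane }W. \tag{10}$$
Write $\beta=e^{\lambda b}$. The constant $\lambda$ is always chosen for a compact neighbourhood of the region under consideration.

**Lemma 8.** *Given a compact set $\mathcal K$ and $\delta>0$, there is a smooth function $\tilde\beta$ near $\mathcal K$ with the following properties.*

1. *$|\tilde\beta-\beta|\le\delta$.*
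2. *$\mathrm{tr}_W\mathrm{Hess}\,\tilde\beta\ge-\delta$ for every $m$-plane $W$.*
3. *Each value of $\nabla\tilde\beta$ is a convex combination of vectors that are $\delta$-close in $TM$ to vectors $\lambda\beta(x)u$ with $u\in\Gamma(x)$.*

*If every $h_{u,T}$ has Hessian at least $-m/T$ at its base point, one can also arrange that $\mathrm{Hess}\,\tilde\beta\ge-\delta$.*

*Proof.* We use Richberg's regularized maximum construction [R]. For each $x$ in a compact neighbourhood of $\mathcal K$, choose $u\in\Gamma(x)$ and put
$$g_x=e^{\lambda h_{u,T}}-\delta'd(x,\cdot)^2 .$$
Take $T$ large and $\delta'>0$ small. By (10) and compactness, there is a uniform $\varrho>0$ such that $g_x$ is smooth on $B(x,2\varrho)$ and satisfies the required Hessian and gradient conditions there. Outside $B(x,\varrho)$ we have $g_x\le\beta-\delta'\varrho^2$.

Let $\eta=\frac14\min\{\delta,\delta'\varrho^2\}$. Choose finitely many points $x_i$ with $\max_ig_{x_i}>\beta-\eta$ near $\mathcal K$. Let $\mathcal M$ be the maximum function, mollified at scale $\eta$ in each variable. It is smooth and convex, and its partial derivatives are nonnegative and sum to $1$. It is locally independent of any variable that lies more than $2\eta$ below the maximum.

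Hence $\tilde\beta=\mathcal M(g_{x_1},g_{x_2},\dots)$ involves $g_{x_i}$ only on $B(x_i,\varrho)$, so it is smooth. The chain rule gives the assertions. ∎

### 5.2. Rays propagate along $N$

Since $N$ is minimal, (10) shows that $\beta|_N$ is subharmonic in the barrier sense. By the strong maximum principle, $b|_N\equiv0$. Consequently $b\le d_N$, and $\Gamma(x)\subset\nu_xN$ for $x\in N$.

**Lemma 9.** *The set $\Gamma|_N$ is invariant under normal parallel transport.*

*Proof.* Work in a small punctured tubular neighbourhood of $N$, and let $Z$ be its relatively closed subset $\{b=d_N\}$. At $y=\gamma_v(t)$, let $W_y$ be the parallel translate of $TN$ along $\gamma_v$.

Apply the index lemma to parallel fields. Minimality and $\mathrm{Ric}_m\ge0$ give
$$\mathrm{tr}_{W_y}\mathrm{Hess}\,d_N\le0. \tag{11}$$
Equality holds only if all $J_e$ are parallel on $[0,t]$.

If $y\in Z$ and $u\in\Gamma(y)$, then $h_{u,T}$ touches $d_N$ from below at $y$. Thus $u=\gamma_v'(t)$. It follows that $y\in Z$ if and only if $v\in\Gamma$. Moreover, (9) with $T\to\infty$ forces equality in (11) on $Z$. So at points of $Z$, the plane $W_y$ is the image under $dF$ of the horizontal space.

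Let $\psi$ be a smooth function such that $\psi|_Z$ has a local maximum at $y$. We claim that
$$\mathrm{tr}_{W_y}\mathrm{Hess}\,\psi\le0 .$$
Subtracting $d(y,\cdot)^4$, we may assume that the maximum is strict. On a small closed ball about $y$, the functions
$$\psi-j\big(e^{\lambda d_N}-e^{\lambda b}\big)$$
then have maximum points $y_j\to y$ as $j\to\infty$. The point $y_j$ remains a maximum point when $b$ is replaced by $h_{u,T}$ with $u\in\Gamma(y_j)$. By (10), (11) and $W\perp\nabla d_N$, we get $\mathrm{tr}_{W_{y_j}}\mathrm{Hess}\,\psi\le jC/T$ for large $j$. Letting $T\to\infty$ and then $j\to\infty$ proves the claim.

Applying the claim to $e^{s\psi}$ and letting $s\to\infty$ gives $d\psi(W_y)=0$.

Bony's invariance theorem [B] states that a closed set is preserved by the flow of a Lipschitz vector field if the field is tangent, at each point of contact, to every coordinate ball that touches the set from outside. Take $\psi$ to be minus the squared coordinate distance from the centre of such a ball. We conclude that $Z$ is preserved by the images under $dF$ of all horizontal vector fields. This proves the lemma. ∎

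By the hypothesis at $p$ and Lemma 9, there is $\alpha>0$ such that
$$\max_{u\in\Gamma(x)}\langle u,v\rangle\ge\alpha\qquad\text{for all }x\in N,\ v\in\nu^1_x .$$
Using the support functions $h_{u,1}$, we obtain, uniformly for small $t\ge0$,
$$b(\gamma_v(t))\ge\alpha t-Ct^2. \tag{12}$$

### 5.3. A continuity argument

For $y\notin N$, let $\Theta(y)$ be the minimum of $\langle u,w\rangle$, where $u\in\Gamma(y)$ and $w$ is the terminal velocity of a shortest geodesic from $N$ to $y$. Both families of unit vectors are closed, so $\Theta$ is lower semicontinuous.

Let $y=\gamma_v(t)$ with $t>0$ small, and let $u\in\Gamma(y)$. Then
$$0=b(\gamma_v(0))\ge h_{u,1}(\gamma_v(0))\ge b(y)-t\langle u,\gamma_v'(t)\rangle-Ct^2 .$$
Together with (12), this gives $\Theta\ge\alpha/2$ near $N$.

**Claim A.** *If $\Theta\ge\alpha/2$ on $T_L\setminus N$, then $N$ is rigid up to $L$.*

Fix a small $\eta>0$, and apply Lemma 8 to $T_L$. For all sufficiently small $\delta$, compactness gives
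$$\langle\nabla\tilde\beta,w\rangle\ge c_1:=\lambda e^{-\lambda L}\alpha/4$$
on $\{\eta\le d_N\le L\}$, for every terminal velocity $w$ as above. By the first variation formula, $d_N$ decreases at rate at least $c_1$ in this region along the flow of $-\nabla\tilde\beta$.

The flow therefore preserves $T_L$ and $T_\eta$, and its time-$L/c_1$ map sends $T_L$ into $T_\eta$. By property 2 of Lemma 8, this map has $m$-dilation at most $e^{\delta L/c_1}$.

Compose it with the nearest point projection $T_\eta\to N$, whose differential has norm at most $1+C\eta$. The restriction of the composite to $N$ is homotopic to the identity, through the projected flow. Choosing first $\eta$ and then $\delta$ small verifies the hypothesis of Proposition 7. This proves Claim A.

**Claim B.** *If $N$ is rigid up to $L$, then $\mathrm{Hess}\,h_{u,T}\ge-m/T$ at $y$ for all $y\in T_L$ and $u\in\Gamma(y)$. Moreover, $\Theta\ge\alpha$ on $T_L\setminus N$.*

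Fix $t\in[0,L]$, and put $f=\tilde\beta\circ F(t,\cdot)$ on $\nu^1$. Let $\nabla_H$ be the horizontal gradient and $\Delta_H$ the horizontal trace of the Hessian. The fibres of $\nu^1$ are totally geodesic, so $\Delta_H=\mathrm{div}\,\nabla_H$.

By Lemma 6, $F(t,\cdot)$ sends horizontal geodesics to geodesics and is isometric on horizontal spaces. Hence $\Delta_Hf\ge-\delta$, and
$$\int_{\nu^1}|\nabla_Hf|^2=-\int_{\nu^1}(f-\min f)\,\Delta_Hf\le C\delta .$$
Letting $\delta\to0$ shows that the continuous function $b\circ F(t,\cdot)$ is invariant under horizontal flows.

Thus $b$ is constant along every geodesic through $y=\gamma_v(t)$ tangent to $W=\mathrm{span}\{J_e(t)\}$. For $u\in\Gamma(y)$, it follows that $u\perp W$ and that $\mathrm{Hess}\,h_{u,T}\le0$ on $W$. So the $m$ smallest eigenvalues of this Hessian on $u^\perp$ are nonpositive. By (9) their sum is at least $-m/T$. Hence every eigenvalue is at least $-m/T$, which is the first assertion.

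Since $T$ is arbitrary, $b$ is convex along every geodesic contained in $T_L$. By (12), the convex function $b\circ\gamma_v$ has left derivative at least $\alpha$ at each $t\in(0,L]$. For $u\in\Gamma(\gamma_v(t))$, the lower support function $h_{u,1}$ shows that this left derivative is at most $\langle u,\gamma_v'(t)\rangle$. This proves Claim B.

By Claim A, $N$ is rigid up to some positive number. Suppose that the supremum $L$ of such numbers is finite. By continuity, $N$ is rigid up to $L$. Claim B and lower semicontinuity give $\Theta\ge\alpha/2$ on $T_{L'}\setminus N$ for some $L'>L$. Claim A then contradicts the choice of $L$. So $N$ is rigid up to every $L$.

### 5.4. Conclusion

By Claim B, $b$ is convex on $M$. By (12) and convexity, $b\ge\alpha d_N$. Hence $b$ is proper with minimum set $N$, which proves part 1.

Since $\Theta\ge\alpha$, the function $d_N$ has no critical points outside $N$ in the sense of Grove and Shiohama. The isotopy lemma for distance functions [G] shows that $M$ is diffeomorphic to $\nu N$. This proves part 2.

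Finally, the last assertion of Lemma 8 now applies. So the maps $T_L\to N$ built in Claim A can be chosen with differentials of norm at most $1+1/L$. As $L\to\infty$, a subsequence converges locally uniformly to a $1$-Lipschitz map $P:M\to N$.

Each approximating map sends $N$ onto $N$, so $P$ does too. A surjective $1$-Lipschitz self-map of a compact metric space is an isometry. Therefore $(P|_N)^{-1}\circ P$ is a $1$-Lipschitz retraction, which proves part 3. ∎
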